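\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{Proof.}}{$\qed$\par\bigskip}

\begin{document}
\title{A short proof of a simplicity criterion for solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Yang--Baxter equation, simple solution, congruence, cycle set, brace

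\begin{abstract}
Ced\'o and Okni\'nski defined an involutive non-degenerate set-theoretic solution of the Yang--Baxter equation on $A^2$, starting from an abelian group $A$, an automorphism $t$ of $A$ and a suitable map from $A$ to itself. A short proof of their criterion for the simplicity of this solution is given. It uses the group of translations of $A^2$ that preserve every class of a congruence. Their assumptions that $A$ is finite and that $|A|$ or the order of $t$ is odd are shown to be superfluous, which answers a question of theirs. A direct proof of their theorem on simple solutions of cardinality $p^2n$ is also obtained.
\end{abstract}

\section{Introduction}

The algebraic theory of involutive non-degenerate set-theoretic solutions of the Yang--Baxter equation (YBE) goes back to \cite{ESS,GIVdB}. Two of its main tools, cycle sets and braces, are due to Rump \cite{R05,R07}. Simple solutions were first considered in \cite{V}. They matter because every finite indecomposable solution with more than one element is a dynamical extension of a simple one \cite{CCP}. Large families of simple solutions were found by Ced\'o and Okni\'nski \cite{CO21,CO22,CO24,CO26}. Castelli \cite{Cast} characterized the finite ones through the ideals of the permutation brace, and the indecomposable solutions of cardinality $p^2$ were classified in \cite{DPT}.

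Our aim is to give a short proof of the simplicity criterion of \cite{CO24}. That paper attaches a solution $(A^2,r)$ to an abelian group $A$, an automorphism $t$ and a map $j\colon A\longrightarrow A$, and it attaches a subgroup $V_a$ of $A$ to each $a\in A$. By \cite[Theorem 3.4]{CO24}, the condition that $V_a=A$ for all $a\neq 0$ is necessary for simplicity. The main result, \cite[Theorem 3.5]{CO24}, says that this condition makes $(A^2,r)$ indecomposable and irretractable, and makes it simple provided that $A$ is finite and nonzero and that $|A|$ or the order of $t$ is odd. The case $t=\id$ is \cite[Theorem 3.6]{CO22}. In \cite[Question 3.6]{CO24} it is asked whether the parity assumption can be dropped. We know of no other proof of the theorem and of no earlier answer to the question.

The proof in \cite{CO24} computes an orbit of the permutation group and runs two inductions to exhaust $V_a$. It then analyses a fibre of an epimorphism element by element, using that all fibres have the same finite cardinality. From \cite{CO22,CO24} we keep the idea of comparing $\sigma_u$ with $\sigma_{u'}$ when $u,u'$ lie in one fibre, and the division into two cases, the second of which is settled by parity. The change is that we work with the group $D$ of translations of $A^2$ preserving every fibre. Translations of the first coordinate belong to the permutation group (for cardinality $p^2$ they also appear in \cite{DPT}). This yields two rules for producing elements of $D$, and these rules replace the orbit computation, the inductions and the counting.

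In Section \ref{square} we prove the criterion in this way, for every nonzero abelian group $A$ and every $t$. In particular, the question has a positive answer.

Section \ref{nonsquare}, which is independent of Section \ref{square}, deals with the other simplicity theorem of \cite{CO24}, on solutions of cardinality $p^2n$. Its original proof relies on a family of simple braces from \cite{BCJO} and on \cite[Theorem 5.1]{CO22}. We argue directly with congruences. The description of permutation groups as asymmetric products in \cite[Section 4]{CO24} is neither used nor reproved.

\section{Preliminaries}

Let $X$ be a non-empty set. Write a map $r\colon X^2\longrightarrow X^2$ as $r(u,v)=(\sigma_u(v),\gamma_v(u))$.

\bigskip
\noindent{\bf Convention.} We call $(X,r)$ a solution if $r^2=\id$, all $\sigma_u$ and $\gamma_u$ are bijective, and $(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r)$.
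\bigskip

Given permutations $\sigma_u\in\Sym_X$, $u\in X$, put
$$u\cdot v=\sigma_u^{-1}(v),\qquad r(u,v)=(\sigma_u(v),\sigma_u(v)\cdot u).$$
By \cite[Propositions 1 and 2]{R05}, $(X,r)$ is a solution if and only if
\begin{equation}\label{cycle}
(u\cdot v)\cdot(u\cdot w)=(v\cdot u)\cdot(v\cdot w)\quad\mbox{for all }u,v,w\in X
\end{equation}
and the map $u\mapsto u\cdot u$ is bijective. Every solution arises in this way. Its permutation group is $\G(X,r)=\gr(\sigma_u\mid u\in X)$, where $\gr$ denotes the generated subgroup. The solution is indecomposable if $\G(X,r)$ is transitive, and irretractable if $u\mapsto\sigma_u$ is injective. A homomorphism of solutions is a map $f$ with $f(u\cdot v)=f(u)\cdot f(v)$, or equivalently $f(\sigma_u(v))=\sigma_{f(u)}(f(v))$, for all $u,v$.

\begin{definition}
A solution with more than one element is simple if every surjective homomorphism from it to a solution is injective or constant.
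\end{definition}

A congruence is an equivalence relation $\sim$ on $X$ such that $u\sim u'$ and $v\sim v'$ imply $\sigma_u(v)\sim\sigma_{u'}(v')$ and $u\cdot v\sim u'\cdot v'$. For $g\in\G(X,r)$ we then have $v\sim v'$ if and only if $g(v)\sim g(v')$. The fibres of a homomorphism are the classes of a congruence. So a solution with $|X|>1$ is simple as soon as every congruence other than equality has a single class.

Braces are needed only in Section \ref{nonsquare}. A left brace is an abelian group $(B,+)$ with a second group operation satisfying $g(h+h')+g=gh+gh'$. One writes $\lambda_g(h)=gh-g$. An ideal is a normal subgroup $I$ of the multiplicative group that is invariant under all $\lambda_g$, and then $B/I$ is a left brace. A nonzero left brace with no proper nonzero ideal is called simple. The group $\G(X,r)$ is the multiplicative group of a natural left brace, in which
\begin{equation}\label{lambda}
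\lambda_g(\sigma_u)=\sigma_{g(u)}\quad\mbox{for all }g\in\G(X,r),\ u\in X;
\end{equation}
see \cite[Lemma 2.1]{CJO}.

\section{Simple solutions on the square of an abelian group}\label{square}

In this section $A$ is an abelian group, $t\in\Aut(A)$, and $j\colon A\longrightarrow A$ is a map such that $k(a)=j(a)-j(0)$ satisfies
$$k(-a)=k(a),\qquad k(ta)=tk(a)\qquad\mbox{for all }a\in A.$$
These are the hypotheses of \cite[Theorem 3.1]{CO24}, where $j(a)$ is written $j_a$. Define permutations of $A^2$ by
$$\sigma_{(a,b)}(x,y)=\bigl(tx+b,\ t(y-j(tx+b-a))\bigr),$$
so that
\begin{equation}\label{dot}
(a,b)\cdot(x,y)=\bigl(t^{-1}(x-b),\ t^{-1}y+j(x-a)\bigr).
\end{equation}
Let $r$ be the associated map. For completeness we first check that it is a solution.

\begin{proposition}[{\cite[Theorem 3.1]{CO24}}]\label{sol}
$(A^2,r)$ is a solution.
\end{proposition}

\begin{proof}
For $u=(a,b)$, $v=(a',b')$ and $w=(x,y)$, the two coordinates of $(u\cdot v)\cdot(u\cdot w)$ are
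$$t^{-2}(x-b-b')-t^{-1}j(a'-a),\qquad t^{-2}y+t^{-1}\bigl(k(x-a)+k(x-a')+j(0)\bigr)+j(0).$$
Both are symmetric in $u$ and $v$, so (\ref{cycle}) holds. The map $w\mapsto w\cdot w=(t^{-1}(x-y),t^{-1}y+j(0))$ is bijective.
\end{proof}

Put $\Delta_a(c)=j(c+a)-j(c)$, and note that $t\Delta_a(c)=\Delta_{ta}(tc)$. The subgroup $V_a$ of \cite{CO24} is the union of the chain
$$V_{a,1}=\gr(\Delta_{t^za}(c)\mid c\in A,\ z\in\Z),\qquad V_{a,i+1}=V_{a,i}+\gr(\Delta_v(c)\mid v\in V_{a,i},\ c\in A).$$
Call a subgroup $V$ of $A$ \emph{closed} if $tV=V$ and $\Delta_v(c)\in V$ for all $v\in V$, $c\in A$. Each $V_{a,i}$ satisfies $tV_{a,i}=V_{a,i}$, and lies in every closed subgroup containing $\Delta_a(A)$. Hence \emph{$V_a$ is the smallest closed subgroup containing $\Delta_a(A)$.}

The necessary condition comes from the same quotients as in \cite{CO24}.

\begin{theorem}[{\cite[Theorem 3.4]{CO24}}]\label{necessary}
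If $(A^2,r)$ is simple, then $V_a=A$ for all nonzero $a\in A$.
\end{theorem}

\begin{proof}
If $V$ is closed, then $t$ and $j$ induce maps on $A/V$ satisfying the same hypotheses, and $A^2\longrightarrow(A/V)^2$ is a surjective homomorphism of solutions. So $\{0\}$ and $A$ are the only closed subgroups. Suppose that $a\neq0$ and $V_a\neq A$. Then $V_a=\{0\}$, so the closed subgroup $\{x\in A\mid\Delta_x=0\}$ contains $a$ and must equal $A$. Thus $j$ is constant. But then $(x,y)\mapsto y$ is a homomorphism onto the solution on $A$ given by $b\cdot y=t^{-1}y+j(0)$, and it is neither injective nor constant.
\end{proof}

For the converse, let $\sim$ be a congruence of $(A^2,r)$ and consider
$$D=\{d\in A^2\mid w\sim w+d\mbox{ for all }w\in A^2\}.$$
This is a subgroup of $A^2$. The following lemma gives the two rules mentioned in the introduction.

\begin{lemma}\label{rules}
Let $\alpha,\beta,c\in A$.
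\begin{itemize}
\item[(i)] If $u\sim u+(\alpha,\beta)$ for some $u\in A^2$, then $(t^{-1}\beta,\Delta_\alpha(c))\in D$.
\item[(ii)] $(\alpha,\beta)\in D$ if and only if $(t^{-1}\alpha,\,t^{-1}\beta+\Delta_\alpha(c))\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u=(a,b)$, $u'=u+(\alpha,\beta)$ and $v=(a+\alpha+c,y)$, with $y\in A$. By (\ref{dot}),
\begin{equation}\label{diff}
u\cdot v-u'\cdot v=(t^{-1}\beta,\Delta_\alpha(c)).
\end{equation}
Call this element $d$. Then $w\sim w+d$ for $w=u'\cdot v$. Varying $y$, we can give $w$ any second coordinate. We can then give it any first coordinate, because $\G(A^2,r)$ preserves $\sim$ and contains the translations
\begin{equation}\label{trans}
\sigma_{(0,-te)}^{-1}\sigma_{(0,0)}\colon(x,y)\mapsto(x+e,y),\qquad e\in A.
\end{equation}

(ii) For $w=(x,y)$, put $w^*=(t^{-1}x,t^{-1}y+j(c))$. The permutation $\sigma^{-1}_{(x-c,0)}$ sends $w$ to $w^*$, and it sends $w+(\alpha,\beta)$ to $w^*+(t^{-1}\alpha,t^{-1}\beta+\Delta_\alpha(c))$. The first two points are therefore equivalent if and only if their images are. Since $w\mapsto w^*$ is a bijection of $A^2$, the claim follows.
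\end{proof}

We can now prove the main result. It contains \cite[Theorem 3.5]{CO24} and answers \cite[Question 3.6]{CO24}.

\begin{theorem}\label{main}
Suppose that $V_a=A$ for all nonzero $a\in A$. Then $(A^2,r)$ is indecomposable and irretractable. If $A\neq\{0\}$, then it is simple.
\end{theorem}

\begin{proof}
We may assume that $A\neq\{0\}$. As $V_a$ is the smallest closed subgroup containing $\Delta_a(A)$, the hypothesis gives:
\begin{itemize}
\item[(a)] the only closed subgroups are $\{0\}$ and $A$;
\item[(b)] if $a\neq0$, then $\Delta_a$ is not identically zero.
\end{itemize}
If $\sigma_u=\sigma_{u+(\alpha,\beta)}$, then (\ref{diff}) vanishes for every $c$, so $\beta=0$, and $\alpha=0$ by (b). Hence the solution is irretractable.

Let $\sim$ be a congruence other than equality. Below, (i) and (ii) refer to Lemma \ref{rules}; note that (i) applies to every $(\alpha,\beta)\in D$. By (i) and (b), $D\neq\{0\}$. Put
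$$K=\{\beta\in A\mid(0,\beta)\in D\}.$$

\emph{Case 1: $K\neq\{0\}$.} Taking $\alpha=0$ in (ii), we get $tK=K$. Let $v\in K$. Applying (i) to $(0,tv)$ gives $(v,0)\in D$, and applying (i) to $(v,0)$ gives $\Delta_v(c)\in K$ for all $c$. Thus $K$ is closed and $K\times K\subseteq D$. By (a), $D=A^2$, so $\sim$ has a single class.

The orbits of $\G(A^2,r)$ form a congruence for which $A\times\{0\}\subseteq D$, by (\ref{trans}). By (i) and (b), this congruence falls under Case 1. Hence the solution is indecomposable. To prove that it is simple, we rule out the other case.

\emph{Case 2: $K=\{0\}$.} Let $(\alpha,\beta)\in D$. Subtracting two instances of (i), we get $\Delta_\alpha(c)-\Delta_\alpha(0)\in K$, that is,
\begin{equation}\label{const}
\Delta_\alpha(c)=k(\alpha)\quad\mbox{for all }c\in A.
\end{equation}
For $c=-\alpha$ this reads $-k(\alpha)=k(\alpha)$. Now fix a nonzero $(\alpha,\beta)\in D$. Then $\alpha\neq0$, so $k(\alpha)$ has order $2$ by (b) and (\ref{const}). This is impossible if $|A|$ is odd. Next, applying (ii) $m$ times with $c=0$, we obtain
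$$\bigl(t^{-m}\alpha,\ t^{-m}\beta+m\,t^{1-m}k(\alpha)\bigr)\in D.$$
If $t$ has odd order $m$, then subtracting $(\alpha,\beta)$ gives $0\neq tk(\alpha)\in K$, a contradiction. At this point \cite[Theorem 3.5]{CO24} is completely proved.

For the general statement, we show that in Case 2 the order of $t$ is necessarily odd. Let $S\neq\{0\}$ be the projection of $D$ to the first coordinate. By (ii), $tS=S$. If $(x,y)\in D$, then (i) gives $(t^{-1}y,k(x))\in D$, and (i) again gives $t^{-1}k(x)\in S$. In view of (\ref{const}), $S$ is closed, so $S=A$. Now (\ref{const}) says that $k$ is an endomorphism of $A$, and we know that $2k=0\neq k$. The subring $R$ of $\End(A)$ generated by $t$, $t^{-1}$ and $k$ is commutative, and every $R$-submodule of $A$ is closed. By (a), $A$ is a faithful simple $R$-module, so $R$ is a field, of characteristic $2$. By Zariski's lemma \cite[Proposition 7.9]{AM}, a field that is finitely generated as an algebra over a subfield has finite degree over it. Hence $R$ is a finite field of characteristic $2$, and its unit $t$ has odd order.
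\end{proof}

\begin{remark}
{\rm Theorem \ref{main} also produces infinite simple solutions. Take $A=\Z$, $t=\id$, $j(0)=1$ and $j(a)=0$ for $a\neq0$. Then $-1=\Delta_a(0)\in V_a$ for all $a\neq0$. Hence $\sigma_{(a,b)}(x,y)=(x+b,\,y-\delta_{a,x+b})$, where $\delta$ is the Kronecker symbol, defines a simple solution on $\Z^2$.}
\end{remark}

\section{Simple solutions of cardinality $p^2n$}\label{nonsquare}

Here we give a direct proof of \cite[Theorem 5.3]{CO24}, obtaining the simplicity of the brace from that of the solution. The passage from ideals to congruences is due to Rump and is used in the same way in \cite{Cast}. The resulting cyclic quotient appears in \cite[Proposition 4.3]{CO21}.

\begin{theorem}
Let $p$ be a prime and let $n>1$ be an integer whose prime divisors are all congruent to $1$ modulo $p$. Then $\Z/(n)$ has a unit $t$ of order $p$ such that $t-1$ is a unit. For any such $t$, the permutations
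$$\sigma_{(i,a,\mu)}(x,y,z)=(t^\mu x+t^a,\ y+\mu,\ z+1-\delta_{i,t^\mu x+t^a})$$
of $X=\Z/(n)\times\Z/(p)\times\Z/(p)$ define a simple solution $(X,r)$, and the left brace $\G=\G(X,r)$ is simple.
\end{theorem}

\begin{proof}
Note that $n\geq3$ and $n\equiv1\pmod p$. For each prime divisor $q$ of $n$ and each $m\geq1$, the ring $\Z/(q^m)$ has a unit of order $p$. Such a unit is not $1$ modulo $q$, since the units congruent to $1$ form a $q$-group. The Chinese remainder theorem now gives $t$.

For $u=(i,a,\mu)$, $u'=(i',a',\mu')$ and $w=(x,y,z)$, we have
\begin{align*}
u\cdot w&=(t^{-\mu}(x-t^a),\ y-\mu,\ z-1+\delta_{i,x}),\\
(u\cdot u')\cdot(u\cdot w)&=(t^{-e}(x-t^a-t^{a'}),\ y-e,\ z-2+\delta_{i,x}+\delta_{i',x}),
\end{align*}
where $e=\mu+\mu'-1+\delta_{i,i'}$. The second expression is symmetric in $u,u'$, and $u\mapsto u\cdot u=(t^{-\mu}(i-t^a),a-\mu,\mu)$ is bijective. So $(X,r)$ is a solution.

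Put $\pi=\sigma_{(0,0,0)}$, $\tau=\sigma_{(0,0,1)}$ and $\rho_{i,l}=\sigma_{(l,0,0)}\sigma_{(i,0,0)}^{-1}$. On the first two coordinates, $\pi$ and $\tau$ act by $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(tx+1,y+1)$, while
$$\rho_{i,l}(x,y,z)=(x,y,z+\delta_{i,x}-\delta_{l,x}).$$
Hence $\G$ is transitive. It commutes with the map $\theta(x,y,z)=(x,y,z+1)$.

Let $\sim$ be a congruence and suppose that $u\sim u'$ with $u\neq u'$. We may assume that the first coordinates $i,i'$ differ. Indeed, otherwise the maps $x\mapsto t^\mu x+t^a$ and $x\mapsto t^{\mu'}x+t^{a'}$ differ, and we replace $u,u'$ by $\sigma_u(w),\sigma_{u'}(w)$ for a suitable $w$. Choose $l\notin\{i,i'\}$. Then
$$\theta(u)=\rho_{i,l}(u)\sim\rho_{i,l}(u')=u'\sim u,$$
and transitivity gives $\theta(w)\sim w$ for all $w$. So the class of $(x,y,z)$ can be written $[x,y]$. Since $(0,0,0)\sim(0,0,1)$, we have $\pi^s(w)\sim\pi^{s-1}\tau(w)$, that is, $[x+s,y]=[tx+s,y+1]$ for all $x,y,s$. As $t-1$ is a unit, $(x+s,tx+s)$ runs over all pairs of elements of $\Z/(n)$. Therefore $\sim$ has a single class, and $(X,r)$ is simple.

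Let $I$ be a nonzero ideal of $\G$. For $g\in I$, the map $\lambda_g$ induces the identity on $\G/I$, so $\sigma_{g(u)}I=\sigma_uI$ by (\ref{lambda}). Since $I$ is normal, it follows that its orbits form a congruence. This congruence is not equality, so $I$ is transitive. Thus all $\sigma_u$ have the same image $h$ in $\G/I$, and $h$ generates $\G/I$. Now $\pi^n(x,y,z)=(x,y,z+n-1)$, so $\pi^n=\id$. Also $1+t+\dots+t^{p-1}=0$, so $\tau^p$ fixes $x,y$ and adds to $z$ a function of $x$, whence $\tau^{p^2}=\id$. Therefore $h^n=h^{p^2}=1$. It follows that $h=1$ and $I=\G$.
\end{proof}

\end{document}
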